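\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\operatorname*{\mathbf{E}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\SAMP}{\mathrm{SAMP}}
\newcommand{\MQ}{\mathrm{MQ}}
\newcommand{\rd}{\mathsf{reldist}}
\newcommand{\mix}{\mathsf{mix}}
\newcommand{\leak}{\mathsf{leak}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\symd}{\mathbin{\triangle}}
\newcommand{\tester}{\textsc{Cover-Test}}

\title{A short proof that DNF formulas are testable with relative error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

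\begin{abstract}
Chen, Pires, Pitassi and Servedio recently showed that $s$-term DNF formulas can
be tested in the relative-error model with $\poly(s,1/\eps)$ queries. We give a
short, self-contained proof of their theorem. Our tester is non-adaptive and makes
$O((s/\eps)^{20})$ queries.

The main observation is that every term with non-negligible weight lies in a
subcube whose points can be recognized by counting the zeros of $f$ on a suitable
subset of one common list of random probes. The tester tries all subsets at once.
Its analysis needs two elementary lemmas and a Chernoff bound, and uses no
clustering of terms, junta testing, or simulation of oracles.
\end{abstract}

\section{Introduction}

A property tester examines a few values of an unknown function
$f:\zo^n\to\zo$ and decides whether $f$ belongs to a given class or is far from
all of its members \cite{BLR93,GGR98}. In the \emph{standard} model, distance is a
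fraction of the whole domain, so all sparse functions look like the constant $0$.
The \emph{relative-error} model of \cite{CDH+25} is designed to tell sparse
functions apart. It uses the distance
\[
\rd(f,g):=\frac{|f^{-1}(1)\symd g^{-1}(1)|}{|f^{-1}(1)|},
\]
and it lets the tester draw uniform satisfying assignments of $f$ in addition to
querying $f$.

DNF formulas illustrate the difference between the two models. A standard tester
may ignore all wide terms, after which an $s$-term DNF depends on few variables.
With relative error, every term may be wide and all $n$ variables may matter.

\subsection{Our Main Result: A Simple Relative-Error Tester for DNFs}

An \emph{$s$-term DNF} is a disjunction of at most $s$ conjunctions of literals.
Chen, Pires, Pitassi and Servedio \cite{CPPS26} proved that this class has a
relative-error tester with $\poly(s,1/\eps)$ queries. We give a new proof, which
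also yields non-adaptivity and an explicit exponent.

\begin{theorem}[Relative-error testing of $s$-term DNF]\label{thm:main}
For all $n,s\ge1$ and $0<\eps\le1/2$, the class of $s$-term DNFs over $\zo^n$ has
a non-adaptive $\eps$-relative-error tester that uses $O((s/\eps)^{20})$ samples
and membership queries.
\end{theorem}

The only external result in the proof is the Chernoff bound. We have not
optimized the exponent. As in \cite{CPPS26}, the resource being bounded is the
number of oracle calls, and the tester searches a family of size
$2^{\poly(s/\eps)}$.

\subsection{Background and Related Work}

\noindent\textbf{Standard-Error Testing.}
Testers for conjunctions and monotone DNFs appear in \cite{PRS02}. General
$s$-term DNFs were first tested with $\poly(s/\eps)$ queries in \cite{DLM+07}, by
implicitly learning a junta that approximates $f$. The bound was later improved to
$\tilde O(s/\eps)$; see \cite{CGM11,Bsh20}.

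\medskip\noindent\textbf{Relative-Error Testing.}
The model has been studied for monotone functions \cite{CDH+25}, conjunctions and
decision lists \cite{CPPS25a}, juntas and their subclasses \cite{CPPS25b}, and
halfspaces \cite{CDH+26}. For DNFs, the only earlier dimension-free tester that we
know of is that of \cite{CPPS26}. It groups the terms into clusters, each of which
is a conjunction times a DNF on few variables, and builds approximate oracles for
the resulting subformulas. It then tests each subformula by combining an adaptive
implicit learner, a junta tester and a conjunction tester. A further argument
shows that the approximate oracles are good enough for the queries that these
routines make. Our proof needs none of these steps except an analogue of the
conjunction test, which we analyze from scratch.

\medskip\noindent\textbf{Ideas taken from earlier work.}
Probing the cube spanned by sampled points, to see whether they come from a common
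term, is central to \cite{CPPS26}; so is discarding parts of small weight. Our
three-point operation $\mix$ is the query made in the second phase of the
conjunction tester of \cite{CPPS25a}, which builds on \cite{PRS02}.
Lemma~\ref{lem:stable} is a one-test variant of the soundness of that tester. We
prove it by a classical gap argument, familiar from sets of nearly maximal
additive energy \cite{Fou77} and from linearity testing \cite{BLR93}. Trying all
labelings of a first sample, and evaluating the resulting implicit partitions on a
second sample, is the method of the graph partition testers of \cite{GGR98}. What
we add is Lemma~\ref{lem:enlarge}, which makes that method apply to DNFs.

\section{Technical Overview}

Let $F=f^{-1}(1)$. The task is to decide whether $F$ is a union of $s$ subcubes.
We cannot afford to find a subcube explicitly, since even naming one coordinate
takes $\log n$ bits. Instead we produce a list of \emph{candidate} subsets of $F$,
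together with a way to decide which candidates contain a given point.

\medskip\noindent\textbf{Recognizing a term.}
Let $\mix(a,b,x)$ be obtained from $a$ by rerandomizing the coordinates on which
$b$ and $x$ differ. If $a,b$ are uniform in a subcube $T\subseteq F$, then
$\mix(a,b,x)$ is uniform in the smallest subcube containing $T$ and $x$. For
$x\in T$ this point always satisfies $f$. We would like it to falsify $f$
noticeably often for $x\notin T$. This can fail: if $f=x_1\vee\dots\vee x_s$ and
$T$ is the term $x_1$, the probability is only $2^{-s}$. In such a case we simply
enlarge $T$, accepting a few false positives. Each enlargement at least doubles
the volume, so a term of non-negligible weight soon reaches a subcube $C$ for
which every further enlargement is noticeably worse (Section~\ref{sec:enlarge}).
This $C$ can be recognized.

\medskip\noindent\textbf{Trying all subsets.}
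We draw $L=\poly(s/\eps)$ pairs $a_j,b_j$ from $F$. We do not know the set $J$ of
pairs that landed in $C$, so we make a candidate for every $J\subseteq[L]$ and
every threshold on the number of observed zeros. The same $L$ values
$f(\mix(a_j,b_j,x))$, together with $f(x)$, decide the membership of $x$ in all
candidates.

\medskip\noindent\textbf{Checking the candidates.}
A set that is nearly closed under $\mix$ is close to a subcube
(Section~\ref{sec:stable}). We therefore accept if some $s$ candidates appear to
be nearly closed and to nearly cover $F$. There are $2^{O(sL)}$ choices, so one
polynomial-size sample checks them all. Soundness does not depend on how the
candidates were made, only on their number.

\section{Preliminaries}

\subsection{Relative-error testing}

Throughout, $F:=f^{-1}(1)$ is nonempty, as the definition of $\rd$ requires. The
oracle $\MQ(f)$ returns $f(x)$ on input $x$, and the oracle $\SAMP(f)$ returns an
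independent uniform element of $F$. An \emph{$\eps$-relative-error tester} for a
class must accept with probability at least $2/3$ if $f$ is in the class, and
reject with probability at least $2/3$ if $\rd(f,g)\ge\eps$ for every $g$ in the
class. It is \emph{non-adaptive} if its membership queries depend only on its
samples and coins.

We write $x\sim A$ for a uniform element of $A$; different draws are independent.
For $A\subseteq\zo^n$ let $\mu(A):=|A|/|F|$. We fix the parameters
\[
k:=\lceil 10^5 s/\eps\rceil,\qquad L:=k^8,\qquad M:=k^{12}.
\]
We use the multiplicative Chernoff bound, with deviations $1/4$ and $1/6$, in the
following form.

\begin{fact}\label{fact:chernoff}
Let $X$ be binomial with $N$ trials and success probability $p$, and let $q>0$.
If $p\le2q$ then $\Pr[X>2.5qN]\le e^{-qN/24}$. If $p\ge3q$ then
$\Pr[X\le2.5qN]\le e^{-qN/24}$.
\end{fact}

\subsection{Terms, cubes, and mixing}

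A \emph{subcube} is a subset of $\zo^n$ obtained by fixing some coordinates
(possibly none) and leaving the rest free. We identify a satisfiable term with the
subcube of its satisfying assignments. If $C\subsetneq D$ are subcubes then
$|D|\ge2|C|$. With $\oplus$ and $\wedge$ acting bitwise, define
\[
\mix_r(a,b,x):=a\oplus\big(r\wedge(b\oplus x)\big).
\]
Whenever $r$ is random, it is uniform in $\zo^n$. A subcube that contains $a,b,x$
also contains $\mix_r(a,b,x)$. For $A\subseteq F$, we measure the failure of this
closure property by
\[
\leak(A):=\Pr_{a,b,x\sim F,\ r}\big[a,b,x\in A\text{ and }\mix_r(a,b,x)\notin A\big].
\]

\begin{fact}\label{fact:mix}
Fix a subcube $C$ and points $b\in C$ and $x\in\zo^n$. For $a\sim C$ and random
$r$, the point $\mix_r(a,b,x)$ is uniform in the smallest subcube containing $C$
and $x$.
\end{fact}

\begin{proof}
The bits of the point are independent. If $i$ is free in $C$, then $a_i$ makes bit
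$i$ uniform. If $i$ is fixed in $C$, then $a_i=b_i$, so bit $i$ equals $b_i$ when
$x_i=b_i$ and is made uniform by $r_i$ otherwise.
\end{proof}

\section{Enlarging terms of a DNF}\label{sec:enlarge}

This section proves the structural result used in the yes case: a term of
non-negligible weight lies in a subcube that can be recognized.

\begin{lemma}\label{lem:enlarge}
Let $T\subseteq F$ be a subcube with $\mu(T)\ge1/k$. There are a subcube
$C\supseteq T$ and a number $q$ with $k^{-7}/16\le q\le k^{-3}$ such that
\[
p(x):=\Pr_{a,b\sim F,\ r}\big[a,b\in C\text{ and }\mix_r(a,b,x)\notin F\big]
\]
is at most $2q$ for every $x\in C$ and at least $3q$ for every $x\notin C$.
Moreover, $\leak(C\cap F)\le2k^{-3}$.
\end{lemma}

\begin{proof}
For a subcube $D$, define its error and its error budget by
\[
\err(D):=\frac{|D\setminus F|}{|D|},\qquad
\theta(D):=k^{-3}\big(\min\{1,\mu(D)/4\}\big)^2 .
\]
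Since $\err(T)=0$, we may choose an inclusion-maximal subcube $C\supseteq T$ with
$\err(C)\le\theta(C)$. Write $\theta:=\theta(C)$. From $\err(C)\le1/2$ we get
$\mu(C)\le2$, and so $\theta=k^{-3}(\mu(C)/4)^2$. Any subcube $D\supsetneq C$ has
$\min\{1,\mu(D)/4\}\ge\mu(C)/2$, so maximality gives
\begin{equation}\label{eq:jump}
\err(D)>\theta(D)\ge4\theta\qquad\text{for every subcube }D\supsetneq C.
\end{equation}

Fix $x$, and let $D$ be the smallest subcube containing $C$ and $x$. Conditioned
on $a,b\in C$, the points $a,b$ are independent and uniform in $C\cap F$. If $a$
were instead uniform in $C$, then by Fact~\ref{fact:mix} the point $\mix_r(a,b,x)$
would miss $F$ with probability exactly $\err(D)$. The uniform distributions on
$C\cap F$ and on $C$ have total variation distance $\err(C)\le\theta$. Hence
\[
\left|\frac{p(x)}{\mu(C\cap F)^2}-\err(D)\right|\le\theta .
\]
Set $q:=\theta\,\mu(C\cap F)^2$. If $x\in C$, then $\err(D)=\err(C)\le\theta$ and
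$p(x)\le2q$. If $x\notin C$, then \eqref{eq:jump} gives $p(x)\ge3q$. The bounds on
$q$ follow from $k^{-5}/16\le\theta\le k^{-3}$ and $1/k\le\mu(C\cap F)\le1$.

Finally, a mix of three points of $C$ stays in $C$, so it can leave $C\cap F$ only
by leaving $F$. Thus
$\leak(C\cap F)=\E_{x\sim F}\big[\mathbf 1[x\in C]\,p(x)\big]\le2q\le2k^{-3}$.
\end{proof}

\section{Main algorithm and its analysis}

We now present the tester and prove Theorem~\ref{thm:main}, assuming the following
lemma. Its proof is in Section~\ref{sec:stable}.

\begin{lemma}\label{lem:stable}
If $A\subseteq F$ and $\leak(A)\le3k^{-3}$, then $\mu(A\symd C)\le5/k$ for some
$C$ that is either a subcube or empty.
\end{lemma}

\subsection{The \tester\ procedure}

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\smallskip
\textbf{Algorithm 1:} \tester

\textbf{Input:} $\MQ(f)$, $\SAMP(f)$, $s$ and $\eps$.\qquad
\textbf{Output:} Accept or reject.

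\medskip
\textbf{Phase 1: Defining candidates.}
For each $j\in[L]$, draw $a_j,b_j\sim F$ and $r_j\sim\zo^n$. These draws define,
for every $x\in\zo^n$, a \emph{signature}
\[
\sigma(x):=\big\{j\in[L]: f(\mix_{r_j}(a_j,b_j,x))=0\big\}.
\]
The \emph{candidates} are the sets
\[
A_{J,t}:=\{x\in F:|\sigma(x)\cap J|\le t\},\qquad
J\subseteq[L],\quad t\in\{0,\dots,L\}.
\]

\textbf{Phase 2: Drawing trials.}
Draw $M$ independent \emph{trials} $(x,y,z,w)$, where $x,y,z\sim F$ and
$w=\mix_r(x,y,z)$ for a fresh $r$. Use $\MQ(f)$ to find the value of $f$ and the
signature at each of these $4M$ \emph{trial points}.

\medskip
\textbf{Phase 3: Looking for a cover.}
Say that a tuple $(A_1,\dots,A_s)$ of subsets of $F$ \emph{passes} if
\begin{itemize}
\item[(a)] for each $i$, at most $2.5k^{-3}M$ trials have $x,y,z\in A_i$ and
$w\notin A_i$; and
\item[(b)] at most $2.5(s/k)M$ trials have $x\notin A_1\cup\dots\cup A_s$.
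\end{itemize}
Accept if some $s$-tuple of candidates (repetitions allowed) passes. Otherwise
reject.
\smallskip
\end{minipage}}
\end{center}

Whether a tuple passes depends only on which trial points lie in which of its
sets. For candidates this is known after Phase~2, so Phase~3 needs no queries. The
tester draws $2L+3M$ samples and makes $4M(L+1)$ membership queries, all
determined by its samples and coins. The total is $O(k^{20})=O((s/\eps)^{20})$.

For a fixed tuple, the counts in (a) and (b) are binomial, with success
probabilities $\leak(A_i)$ and $\mu(F\setminus\bigcup_iA_i)$. We apply
Fact~\ref{fact:chernoff} to them with $q=k^{-3}$ and $q=s/k$, respectively. In
both cases the error probability is at most $e^{-k^9/24}$.

\subsection{Analyzing \tester\ in the yes case}

Suppose that $f$ is an $s$-term DNF. Call a term $T$ \emph{heavy} if
$\mu(T)\ge1/k$. There is a heavy term because $k\ge s$. List the heavy terms as
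$T_1,\dots,T_s$, repeating some if necessary, and note that
$\mu(F\setminus\bigcup_iT_i)\le s/k$. Let $C_i$, $q_i$ and $p_i$ be given by
Lemma~\ref{lem:enlarge} for $T_i$, and put $B_i:=C_i\cap F$. These sets do not
depend on the randomness of the tester. They satisfy $\leak(B_i)\le2k^{-3}$ and
$\mu(F\setminus\bigcup_iB_i)\le s/k$, so $(B_1,\dots,B_s)$ passes except with
probability $(s+1)e^{-k^9/24}$.

It remains to find candidates that agree with the $B_i$ on the trial points. Take
\[
A_i:=A_{J_i,t_i},\qquad\text{where}\quad
J_i:=\{j:a_j,b_j\in C_i\},\quad t_i:=\lfloor2.5q_iL\rfloor .
\]
For a fixed $x\in F$, the number $|\sigma(x)\cap J_i|$ is binomial over the draws
of Phase~1, with parameters $L$ and $p_i(x)$. By Lemma~\ref{lem:enlarge} and
Fact~\ref{fact:chernoff},
\[
\Pr[x\in A_i\symd B_i]\le e^{-q_iL/24}\le e^{-k/384}.
\]
A point outside $F$ belongs to neither set. The trials are independent of Phase~1,
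so except with probability $4Ms\,e^{-k/384}$, every $A_i$ agrees with $B_i$ on all
trial points. In that case $(A_1,\dots,A_s)$ passes whenever $(B_1,\dots,B_s)$
does. Since $k\ge10^5s$, the tester rejects with probability at most
\[
(s+1)e^{-k^9/24}+4k^{13}e^{-k/384}<1/3 .
\]

\subsection{Analyzing \tester\ in the no case}

Suppose that $\rd(f,g)\ge\eps$ for every $s$-term DNF $g$. We claim that every
tuple $(A_1,\dots,A_s)$ of subsets of $F$ satisfies
\begin{equation}\label{eq:bad}
\leak(A_i)\ge3k^{-3}\ \text{ for some }i,\qquad\text{or}\qquad
\mu\Big(F\setminus\bigcup_iA_i\Big)\ge3s/k .
\end{equation}
If not, Lemma~\ref{lem:stable} gives sets $C_i$, each a subcube or empty, with
$\mu(A_i\symd C_i)\le5/k$. The indicator $g$ of $\bigcup_iC_i$ is then an $s$-term
DNF with
\[
\rd(f,g)\le\mu\Big(F\setminus\bigcup_iA_i\Big)+\sum_i\mu(A_i\symd C_i)
\le8s/k<\eps,
\]
a contradiction.

Now fix the outcome of Phase~1, and with it the candidates. By \eqref{eq:bad} and
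Fact~\ref{fact:chernoff}, each tuple of candidates passes with probability at most
$e^{-k^9/24}$. There are at most $(2^L(L+1))^s\le4^{sL}$ tuples, and
$sL\le k^9/10^5$. Hence the tester accepts with probability at most
$4^{sL}e^{-k^9/24}<1/3$. This proves Theorem~\ref{thm:main}. \qed

\section{Nearly closed sets: Proof of Lemma~\ref{lem:stable}}\label{sec:stable}

If $\mu(A)\le5/k$, take $C=\emptyset$. Otherwise
\[
\lambda:=\Pr_{a,b,c\sim A,\ r}[\mix_r(a,b,c)\notin A]
=\frac{\leak(A)}{\mu(A)^3}\le\frac3{125}<\frac1{32}.
\]
We will find a subcube $C$ with $|A\symd C|\le24\lambda|A|$. This suffices, since
then
\[
\mu(A\symd C)\le\frac{24\,\leak(A)}{\mu(A)^2}\le\frac{72}{25k}<\frac5k .
\]

\medskip\noindent\textbf{Step 1: Measuring shifts.}
For $d\in\zo^n$ let
\[
\phi(d):=\Pr_{a\sim A}[a\oplus d\notin A]=\frac{|A\symd(A\oplus d)|}{2|A|},
\qquad
\Phi(d):=\max_{r}\phi(r\wedge d)\ \ge\ \phi(d).
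\]
The triangle inequality for symmetric differences gives
$\phi(d\oplus d')\le\phi(d)+\phi(d')$. Since $\wedge$ distributes over $\oplus$,
also $\Phi(d\oplus d')\le\Phi(d)+\Phi(d')$. For all $u$ and $r$ we have
\[
\phi(u\wedge d)\le\phi(r\wedge d)+\phi((r\oplus u)\wedge d).
\]
Averaging over $r$ and maximizing over $u$ gives $\Phi(d)\le2\E_r\phi(r\wedge d)$.
By the definition of $\lambda$, it follows that
\begin{equation}\label{eq:avg}
\E_{b,c\sim A}\Phi(b\oplus c)\le2\lambda .
\end{equation}

\medskip\noindent\textbf{Step 2: Finding the free coordinates.}
Let $H:=\{d:\Phi(d)\le1/2\}$, which contains $0^n$. Fix $d\in H$ and put
$B:=A\cap(A\oplus d)$. Then $|B|=(1-\phi(d))|A|\ge|A|/2$ and $B\oplus d=B$. For
all $b$ and $c$,
\[
\Phi(d)\le\Phi(b\oplus c)+\Phi((b\oplus d)\oplus c).
\]
Average this over $b\sim B$ and $c\sim A$. Both $b$ and $b\oplus d$ are uniform in
$B$, so \eqref{eq:avg} yields
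\begin{equation}\label{eq:gap}
\Phi(d)\le2\E_{b\sim B,\,c\sim A}\Phi(b\oplus c)
\le4\E_{b,c\sim A}\Phi(b\oplus c)\le8\lambda<1/4\qquad\text{for all }d\in H.
\end{equation}
By subadditivity, $H$ is therefore closed under $\oplus$. It is also closed under
changing ones to zeros, because $\Phi(r\wedge d)\le\Phi(d)$. So $H$ is spanned by
the unit vectors it contains, and every translate of $H$ is a subcube.

\medskip\noindent\textbf{Step 3: Choosing a translate.}
Draw $c\sim A$ and let $C:=c\oplus H$. Markov's inequality applied to
\eqref{eq:avg}, and the bound \eqref{eq:gap}, give respectively
\[
\E_c\frac{|A\setminus C|}{|A|}=\Pr_{b,c\sim A}[b\oplus c\notin H]\le4\lambda,
\qquad
\E_c\frac{|C\setminus A|}{|C|}=\E_{d\sim H}\phi(d)\le8\lambda .
\]
Fix $c$ for which the two fractions sum to at most $12\lambda<1/2$. Then
$|C|\le2|A|$, and so
\[
|A\symd C|\le2|A|\left(\frac{|A\setminus C|}{|A|}+\frac{|C\setminus A|}{|C|}\right)
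\le24\lambda|A| .
\]
This proves Lemma~\ref{lem:stable}. \qed

\begin{remark}
The same proof tests whether $F$ is a union of at most $s$ affine subspaces of
$\mathbb F_2^n$. Replace ``subcube'' by ``affine subspace'' and let every mask
range over $\{0^n,1^n\}$. Proper containment still at least doubles the size.
Fact~\ref{fact:mix} still holds, because the mix is uniform in $C$ or in its
translate through $x$, each with probability $1/2$. In Step~2 we then need only
that $H$ is closed under $\oplus$.
\end{remark}

\end{document}
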